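\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[A short proof of a Liouville theorem]{A short proof of the Liouville
theorem for conformally invariant fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu, Li and Li classified the entire $C^{1,1}_{loc}$ solutions of the equation
$f(\lambda(A[v]))=e^{-pv}$ under the optimal condition
$(1,-1,\dots,-1)\notin\overline\Gamma$ on the cone of ellipticity. Their proof
rests on a removability theory for isolated singularities of viscosity
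supersolutions. We give an elementary proof in which no singularity is removed
and no viscosity solution appears. It uses two explicit barriers and the secant
lines of $e^{-v}$. A separate example clarifies the sense in which the
eigenvalues of a $C^{1,1}_{loc}$ solution have to lie in $\Gamma$.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Caffarelli, Gidas and Spruck \cite{CGS}, the positive solutions
of $-\Delta u=u^{(n+2)/(n-2)}$ in $\R^n$, $n\ge3$, all come from round metrics on
the sphere. This equation prescribes the trace of the M\"obius Hessian
\[
A[v]=e^{-2v}\Big(-\nabla^2v+\nabla v\otimes\nabla v-\frac12|\nabla v|^2I\Big),
\qquad v=\frac{2}{n-2}\log u .
\]
Its fully nonlinear counterpart, for $n\ge2$ and a constant $p\ge0$, is
\begin{equation}\label{eq}
f(\lambda(A[v]))=e^{-pv}\quad\text{in }\R^n .
\end{equation}
Here $\lambda(M)$ is the vector of eigenvalues
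$\lambda_1(M)\ge\dots\ge\lambda_n(M)$ of a symmetric matrix $M$, and $f$ is
defined on a cone $\Gamma$. With $\Gamma_n=(0,\infty)^n$, the structure
conditions are
\begin{equation}\label{cone}
\Gamma\subsetneq\R^n\text{ is a nonempty open symmetric cone with vertex $0$, and }
\Gamma+\Gamma_n\subset\Gamma,
\end{equation}
\begin{equation}\label{ell}
\begin{gathered}
f\in C^{0,1}_{loc}(\Gamma)\text{ is symmetric, and on each compact }K\subset\Gamma\\
\p f/\p\lambda_i\ge c(K)>0\quad\text{a.e., for all }i .
\end{gathered}
\end{equation}
Symmetry refers to permutations of the variables. No convexity or homogeneity
is assumed.

For the elementary symmetric functions, Liouville theorems for \eqref{eq} go back
to Viaclovsky \cite{V}, Chang, Gursky and Yang \cite{CGY}, and Li and Li
\cite{LL1}. General $f$ on convex cones contained in $\{\sum\lambda_i>0\}$ were
treated by Li and Li \cite{LL2} for $n\ge3$ and by Li, Lu and Lu \cite{LLL} for
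$n=2$. Li, Nguyen and Wang \cite{LNW2} extended the result of \cite{LL2} to
$C^{1,1}_{loc}$ solutions. For such cones $u$ (or $v$, when $n=2$) is
superharmonic. Chu, Li and Li \cite{CLL} dispensed with superharmonicity and
found the optimal condition on $\Gamma$. The purpose of this paper is to give a
simpler proof of their theorem.

\subsection{Main result}

We call $v\in C^{1,1}_{loc}(\R^n)$ a \emph{solution} of \eqref{eq} if the equation
holds almost everywhere and the essential range of $\lambda(A[v])$ on each ball
lies in $\Gamma$. Since $A[v]$ is locally bounded, the latter means that
\begin{equation}\label{adm}
\text{for each ball $B$ there is a compact $K\subset\Gamma$ with }
\lambda(A[v])\in K\text{ a.e. in }B .
\end{equation}
Put $\lambda^*=(1,-1,\dots,-1)$ and $\vec e=(1,\dots,1)$.

\begin{theorem}[{\cite[Theorem 1.1]{CLL}}]\label{main}
Let $n\ge2$ and $p\ge0$. Suppose that \eqref{cone} and \eqref{ell} hold and that
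$\lambda^*\notin\overline\Gamma$. If $v\in C^{1,1}_{loc}(\R^n)$ is a solution of
\eqref{eq}, then $p=0$, and there are $\bar x\in\R^n$ and $a,b>0$ with
$f(2b^2a^{-2}\vec e\,)=1$ such that
\begin{equation}\label{bubble}
v(x)=\log\frac{a}{1+b^2|x-\bar x|^2}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
Condition \eqref{adm} is not written out in \cite{CLL}. The proof there applies
the strong maximum principle and the Hopf lemma to the difference of $v$ and its
Kelvin transform, and \eqref{ell} provides the ellipticity for this only on
compact subsets of $\Gamma$. The condition cannot simply be omitted: if one asks
only that $\lambda(A[v])\in\Gamma$ almost everywhere, the statement is false, as
we show in \S\ref{sec-ex}.

Condition \eqref{adm} is automatic for classical $C^2$ solutions. It is also
automatic for $C^{1,1}_{loc}$ solutions when $f$ extends continuously by zero to
$\p\Gamma$, since $e^{-pv}$ is locally bounded away from zero. Finally, our proof
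does not need it if the $\p f/\p\lambda_i$ lie between positive constants on each
bounded subset of $\Gamma$, because Lemma \ref{lem-ell} below then holds for all
bounded $K\subset\Gamma$.
\end{remark}

The paper \cite{CLL} also contains results on the degenerate equation
$\lambda(A[v])\in\p\Gamma$ and several applications. We do not reprove these.

\subsection{Ideas of the proof}

We work with $w=e^{-v}$, for which \eqref{bubble} is a paraboloid. Like
\cite{LL2} and \cite{CLL}, we use the method of moving spheres of Li and Zhu
\cite{LZhu} and Li and Zhang \cite{LZhang}, which compares $w$ with its Kelvin
transforms. The difficulty is that the first contact may occur at infinity.

In \cite{CLL}, infinity is viewed as an isolated singularity. It is shown to be
lower-conical in the sense of Caffarelli, Li and Nirenberg \cite{CLN}, with the
help of the comparison principle of \cite{LNW1}. The solution is then extended
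across it as a viscosity supersolution, and a strong comparison principle for
semicontinuous functions \cite{CLN,LNW2} is applied. Two calculus lemmas on
Kelvin transforms complete the argument. The later paper \cite{CLL2}, on $C^2$
solutions in a half space, also goes through a theorem that excludes contact at
an isolated singularity.

We let the contact at infinity happen, and show that it forces a contact at a
finite point. Let $\beta=\limsup_{|y|\to\infty}w(y)/|y|^2$, which turns out to be
finite and positive. The spheres centered at $x$ can be moved up to the radius
$\sqrt{w(x)/\beta}$, and this gives
\[
w(y)\le\beta|y-\xi(x)|^2+O(1)\quad\text{as }|y|\to\infty,
\qquad \xi(x)=x-\frac{\nabla w(x)}{2\beta}.
\]
On the other hand, $\lambda^*\notin\overline\Gamma$ implies that the maximum of $w$
on any sphere of radius $R$ is at least $\beta R^2$. The two bounds are compatible
only if the image of $\xi$ lies in a hyperplane. Then $w$ is a quadratic
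polynomial on each line perpendicular to that hyperplane, and on such a line it
\emph{coincides} with a Kelvin transform. The classical strong maximum principle
now shows that $\xi$ is constant, and this is the theorem.

The formula for the critical radius, and the idea of reading off $\nabla w(x)$
from the expansion at infinity, are due to Li and Li \cite{LL2}, who concluded by
superharmonicity. The bound on spheres is the monotonicity property of
\cite[\S4.1]{CLL} after an inversion. We prove it directly, with a radial barrier
from \cite{LN} used as in \cite[Proposition 2.1]{CLL2}. The new ingredient is the
hyperplane argument, which replaces the theory of singularities and makes the
calculus lemma characterizing \eqref{bubble} unnecessary. We also merge the
starting and the continuation of the spheres into one minimization over secant
lines. Beyond calculus and linear algebra, the only result that the proof quotes
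is the second derivative test for $C^{1,1}$ functions.

\subsection{Organization of the paper}
Section \ref{sec-pre} sets up the equation for $w$. Section \ref{sec-bar} contains
the two barrier arguments. Theorem \ref{main} is proved in \S\ref{sec-proof}. The
example in \S\ref{sec-ex} plays no part in the proof.

\section{Preliminaries}\label{sec-pre}

\subsection{The equation and the Kelvin transform}
Until the end of \S\ref{sec-proof} we assume the hypotheses of Theorem
\ref{main}. The function $w=e^{-v}$ is positive, belongs to $C^{1,1}_{loc}(\R^n)$,
and satisfies
\[
f(\lambda(A_w))=w^p\quad\text{a.e.},\qquad\text{where}\quad
A_w:=w\nabla^2w-\tfrac12|\nabla w|^2I=A[v].
\]
Since $\Gamma$ is open, \eqref{cone} gives $\Gamma+\overline{\Gamma_n}\subset\Gamma$
and $0\notin\Gamma$. In particular, if $\lambda(M)\in\Gamma$ and $M'\ge M$, then
$\lambda(M')\in\Gamma$.

The Kelvin transform of $w$ in the sphere $\p B_\rho(x)$ is
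\[
w_{x,\rho}(y)=\frac{|y-x|^2}{\rho^2}\,w(y^*),\qquad
y^*=x+\frac{\rho^2(y-x)}{|y-x|^2}.
\]
It has the well-known invariance property
\begin{equation}\label{inv}
\lambda(A_{w_{x,\rho}}(y))=\lambda(A_w(y^*))\quad\text{for a.e. }y .
\end{equation}
To check this, translate and rescale so that $x=0$ and $\rho=1$, and let $Q$ be
the reflection $I-2|y|^{-2}y\otimes y$. With $w$ and its derivatives evaluated at
$y^*$,
\[
\nabla w_{0,1}(y)=2wy+Q\nabla w,\qquad
\nabla^2w_{0,1}(y)=2(w-y^*\!\cdot\nabla w)I+|y|^{-2}Q\,\nabla^2w\,Q .
\]
Hence $A_{w_{0,1}}(y)=QA_w(y^*)Q$.

\subsection{The second derivative test and ellipticity}
We use Bony's maximum principle \cite{B} in the following form. It also follows
from Jensen's lemma \cite[Lemma A.3]{CIL}, applied to $-u-|y-y_0|^4$.

\begin{lemma}\label{lem-bony}
Let $u$ be $C^{1,1}$ near a local minimum point $y_0$. Then, outside any given
null set, there are points $y_k\to y_0$ at which $\nabla^2u$ exists and
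$\nabla^2u(y_k)\ge-\frac1kI$.
\end{lemma}

For $L>0$ and a symmetric matrix $N$, put
\[
P_L(N)=\tr N-L\max\{0,-\lambda_n(N)\}.
\]
The function $P_L$ is Lipschitz, nondecreasing, and positively homogeneous of
degree one.

\begin{lemma}\label{lem-ell}
For each compact $K\subset\Gamma$ there are $c,L>0$ such that
\[
f(\lambda(M'))-f(\lambda(M))\ge c\,P_L(M'-M)
\quad\text{whenever }\lambda(M),\lambda(M')\in K .
\]
\end{lemma}

\begin{proof}
Let $\tau=\max\{0,-\lambda_n(M'-M)\}$ and $\nu=\lambda(M')+\tau\vec e$. Since
$M'+\tau I\ge M$, we have $\nu_i\ge\lambda_i(M)$ for all $i$. So the segments from
$\lambda(M)$ and from $\lambda(M')$ to $\nu$ lie in a compact subset of
$K+\overline{\Gamma_n}\subset\Gamma$ that depends only on $K$. Near this set,
$0<c\le\p f/\p\lambda_i\le C$ a.e. Integrating along the two segments (for
mollifications of $f$, and then passing to the limit) gives
\[
f(\nu)-f(\lambda(M))\ge c\,\big(\tr(M'-M)+n\tau\big),\qquad
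f(\nu)-f(\lambda(M'))\le nC\tau .
\]
Subtract, and take $L=nC/c$.
\end{proof}

\section{Two barrier arguments}\label{sec-bar}

\subsection{Growth at infinity}
The next lemma is the only place where $\lambda^*\notin\overline\Gamma$ is used.

\begin{lemma}\label{lem-growth}
The number $\beta:=\limsup_{|y|\to\infty}w(y)/|y|^2$ is finite, and
\begin{equation}\label{growth}
\max_{\p B_R(z)}w\ge\beta R^2\quad\text{for all }z\in\R^n,\ R>0 .
\end{equation}
\end{lemma}

\begin{proof}
Translations do not change $\beta$, so let $z=0$ and $r=|y|$. Fix $\eps>0$ with
$\lambda^\eps:=(1+\eps,-1,\dots,-1)\notin\overline\Gamma$. For small $\delta>0$, let
\[
\phi=r^2(1-\delta r^\eps)^{-2/\eps},\qquad R\le r<\delta^{-1/\eps}.
\]
The function $\kappa=r\phi'/\phi=2/(1-\delta r^\eps)$ satisfies $\kappa>2$ and
$r\kappa'=\eps\kappa(\kappa-2)/2$. The radial eigenvalue of $A_\phi$ is
$\phi\phi''-\frac12(\phi')^2$, and the others equal
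$\phi\phi'/r-\frac12(\phi')^2$. Therefore
\begin{equation}\label{barrier}
\lambda(A_\phi)=\frac{\kappa(\kappa-2)\phi^2}{2r^2}\,\lambda^\eps
\notin\overline\Gamma .
\end{equation}

As $\phi\to\infty$ at the outer boundary, $w/\phi$ attains its maximum $m>0$ at
some point $y_0$. Suppose that $|y_0|>R$. Then $m\phi-w$ has a local minimum,
equal to zero, at $y_0$. Lemma \ref{lem-bony} gives $y_k\to y_0$ with
$\lambda(A_w(y_k))\in\Gamma$ and $A_w(y_k)\le m^2A_\phi(y_0)+o(1)I$. Thus
$\lambda(A_\phi(y_0))\in\overline\Gamma$, contrary to \eqref{barrier}.

Hence $|y_0|=R$. Letting $\delta\to0$, we obtain
$w(y)/|y|^2\le R^{-2}\max_{\p B_R(0)}w$ for $|y|\ge R$. Both assertions follow.
\end{proof}

\subsection{Contact at a finite point}
The following lemma combines the strong maximum principle and the Hopf lemma. The
proof is Hopf's.

\begin{lemma}\label{lem-hopf}
Let $\Omega=\{y:|y-x|>\rho\}$ and $d=w_{x,\rho}-w$. Suppose that $d\ge0$ in
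$\Omega$, and that $d$ and $\nabla d$ both vanish at some point of
$\overline\Omega$. Then $d\equiv0$ in $\Omega$.
\end{lemma}

\begin{proof}
Write $\tilde w=w_{x,\rho}$. For $y\in\Omega$ we have $y^*\in B_\rho(x)$ and
$w(y^*)\le\tilde w(y)$. Since $p\ge0$, \eqref{inv} gives
$f(\lambda(A_{\tilde w}))-f(\lambda(A_w))\le\tilde w^p-w^p$ a.e. in $\Omega$. Also,
\[
A_{\tilde w}-A_w=w\nabla^2d+d\,\nabla^2\tilde w
-\tfrac12\big(\nabla(\tilde w+w)\cdot\nabla d\big)I .
\]
By \eqref{adm}, \eqref{inv} and Lemma \ref{lem-ell}, for each bounded subset of
$\Omega$ there are thus constants $L,C>0$ such that, on this subset,
\begin{equation}\label{lin}
P_L(\nabla^2d)\le C(d+|\nabla d|)\quad\text{a.e.}
\end{equation}

Suppose that $d\not\equiv0$. Then there is a ball $B_R(z)\subset\Omega$ in which
$d>0$, with a boundary point $y_1$ at which $d$ and $\nabla d$ vanish. Indeed, if
$d>0$ in $\Omega$, take a ball tangent to $\p\Omega$ at the given point. Otherwise,
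as $\Omega$ is connected, some $z\in\Omega$ with $d(z)>0$ is closer to a zero of
$d$ in $\Omega$ than to $\p\Omega$. Take the largest ball about $z$ in which $d>0$.

On the annulus $R/2\le|y-z|\le R$, let $E=e^{-k|y-z|^2}$ and $h=E-e^{-kR^2}$. With
the constants of \eqref{lin} for $B_R(z)$, and $k$ large,
\begin{equation}\label{hopf}
P_L(\nabla^2h)\ge\big(k^2R^2-2(n+L)k\big)E>C(1+2kR)E\ge C(h+|\nabla h|).
\end{equation}
Choose $\eta>0$ so that $d-\eta h\ge0$ on the boundary of the annulus. At $y_1$
this function vanishes and has a negative inward derivative. So it has a negative
minimum at an interior point $y_0$, where $d<\eta h$ and $\nabla d=\eta\nabla h$.
Lemma \ref{lem-bony} and \eqref{lin} give
\[
\eta P_L(\nabla^2h)\le C(d+|\nabla d|)\le C\eta(h+|\nabla h|)\quad\text{at }y_0,
\]
which contradicts \eqref{hopf}.
\end{proof}

\section{The Liouville theorem}

\subsection{Proof of Theorem \ref{main}}\label{sec-proof}

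For $x\in\R^n$, a unit vector $\theta$, and $0\le r<s$, let
\[
D_x(r,s,\theta)=\frac{s\,w(x+r\theta)-r\,w(x+s\theta)}{s-r}.
\]
This is the value at $t=0$ of the secant line of $t\mapsto w(x+t\theta)$ through
$t=r$ and $t=s$. Since $w\in C^1$, it extends continuously to $0\le r\le s$, with
\begin{equation}\label{ends}
D_x(r,r,\theta)=w(x+r\theta)-r\,\theta\cdot\nabla w(x+r\theta),\qquad
D_x(0,s,\theta)=w(x).
\end{equation}
It is related to the Kelvin transform by
\begin{equation}\label{secant}
(w_{x,\rho}-w)(x+s\theta)=\frac{s^2-\rho^2}{\rho^2}\,
D_x\Big(\frac{\rho^2}{s},s,\theta\Big),\qquad s\ge\rho>0 .
\end{equation}
Let $\beta\in[0,\infty)$ be the number in Lemma \ref{lem-growth}.

\medskip
\noindent\textbf{Step 1:} \emph{$D_x(r,s,\theta)>0$ whenever $\beta rs<w(x)$.}

If this fails for some $x$, then
\[
\rho^2:=\inf\{rs: D_x(r,s,\theta)\le0\}\quad\text{satisfies}\quad
\beta\rho^2<w(x).
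\]
Take a minimizing sequence $(r_k,s_k,\theta_k)$. If $s_k\to\infty$ along a
subsequence, then $r_k\to0$ along it, and the inequality $D_x\le0$ reads
\[
w(x+r_k\theta_k)\le r_ks_k\,\frac{w(x+s_k\theta_k)}{s_k^2}.
\]
In the limit $w(x)\le\rho^2\beta$, which is false. So the sequence is bounded, and
the infimum is attained at some $(r_0,s_0,\theta_0)$. By \eqref{ends} we have
$r_0>0$, and hence $\rho>0$.

Since $D_x>0$ for $rs<\rho^2$, we have $D_x\ge0$ for $rs=\rho^2$, and
$D_x(r_0,s_0,\theta_0)=0$. By \eqref{secant}, the function $d=w_{x,\rho}-w$ is
nonnegative outside $B_\rho(x)$ and vanishes at $x+s_0\theta_0$. Its gradient
vanishes there too. This is clear if $s_0>\rho$. If $s_0=\rho$, the tangential
derivatives vanish because $d=0$ on $\p B_\rho(x)$, and the radial derivative is
$2\rho^{-1}D_x(\rho,\rho,\theta_0)=0$ by \eqref{secant}.

Lemma \ref{lem-hopf} now gives $w=w_{x,\rho}$ outside $B_\rho(x)$. Dividing by
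$|y|^2$ and letting $|y|\to\infty$, we find $\beta=w(x)/\rho^2$, a contradiction.

\medskip
\noindent\textbf{Step 2:} \emph{We have $\beta>0$, and for each fixed $x$,}
\begin{equation}\label{upper}
w(y)\le\beta|y-\xi(x)|^2+O(1)\quad\text{as }|y|\to\infty,
\qquad \xi(x):=x-\frac{\nabla w(x)}{2\beta}.
\end{equation}

If $\beta=0$, Step 1 with $r=s$ says that $w(y)+\nabla w(y)\cdot(x-y)>0$ for all
$x$ and $y$. A positive affine function of $x$ is constant, so $\nabla w\equiv0$
and $A_w\equiv0$. This is impossible, as $0\notin\Gamma$.

We may therefore set $\rho(x)=\sqrt{w(x)/\beta}$. Step 1, continuity and
\eqref{secant} give
\begin{equation}\label{order}
w\le w_{x,\rho(x)}\quad\text{outside }B_{\rho(x)}(x).
\end{equation}
By Taylor's formula for $w$ at $x$, as $|y|\to\infty$,
\begin{equation}\label{expand}
\begin{aligned}
w_{x,\rho(x)}(y)&=\beta|y-x|^2+\nabla w(x)\cdot(y-x)+O(1)\\
&=\beta|y-\xi(x)|^2+O(1).
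\end{aligned}
\end{equation}
This proves \eqref{upper}.

\medskip
\noindent\textbf{Step 3:} \emph{The image of $\xi$ lies in an affine hyperplane.}

Otherwise some $\xi(x_0),\dots,\xi(x_n)$ are the vertices of a simplex with an
interior point $z$. There is then $\delta>0$ such that
$\max_i\theta\cdot(\xi(x_i)-z)\ge\delta$ for every unit vector $\theta$. Using
\eqref{upper} for these $n+1$ points, we get, uniformly in $\theta$ as
$R\to\infty$,
\[
w(z+R\theta)\le\beta\min_i|R\theta-(\xi(x_i)-z)|^2+O(1)
\le\beta R^2-2\beta\delta R+O(1).
\]
This contradicts \eqref{growth}.

\medskip
\noindent\textbf{Step 4:} \emph{The map $\xi$ is constant.}

By Step 3, $\omega\cdot\xi$ is constant for some unit vector $\omega$. By the
definition of $\xi$, the function $\frac{d}{dt}w(t\omega)-2\beta t$ is then a
constant $\gamma$. Writing $\rho=\rho(0)$, so that $w(0)=\beta\rho^2$, we obtain
$w(t\omega)=\beta t^2+\gamma t+\beta\rho^2$. Consequently, for $t>\rho$,
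\[
w_{0,\rho}(t\omega)=\frac{t^2}{\rho^2}
\Big(\frac{\beta\rho^4}{t^2}+\frac{\gamma\rho^2}{t}+\beta\rho^2\Big)=w(t\omega).
\]
So for $x=0$ equality holds in \eqref{order} at interior points, and Lemma
\ref{lem-hopf} gives $w=w_{0,\rho}$ outside $B_\rho(0)$. By \eqref{expand},
$w(y)=\beta|y-\xi(0)|^2+O(1)$. Comparing with \eqref{upper}, we see that for each
$x$ the linear function $y\mapsto y\cdot(\xi(x)-\xi(0))$ is bounded above. Hence
$\xi(x)=\xi(0)=:\bar x$.

\medskip
We have shown that $\nabla w(x)=2\beta(x-\bar x)$. Thus
$w=\alpha+\beta|x-\bar x|^2$ with $\alpha=w(\bar x)>0$, and $A_w=2\alpha\beta I$.
The equation becomes $f(2\alpha\beta\vec e\,)=w^p$. As $w$ is not constant, $p=0$
and $f(2\alpha\beta\vec e\,)=1$. Taking $a=1/\alpha$ and $b=\sqrt{\beta/\alpha}$
completes the proof of Theorem \ref{main}. \qed

\subsection{The counterexample in Remark \ref{rem}}\label{sec-ex}

\begin{example}
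For $n=9$ there are $(f,\Gamma)$ satisfying \eqref{cone}, \eqref{ell} and
$\lambda^*\notin\overline\Gamma$, and a function $v\in C^{1,1}_{loc}(\R^9)$ not of
the form \eqref{bubble}, such that $\lambda(A[v])\in\Gamma$ and
$f(\lambda(A[v]))=1$ almost everywhere.
\end{example}

The construction uses isoparametric hypersurfaces. These were used to produce
nonclassical solutions of elliptic equations in \cite{NTV,NV}. We take Cartan's
family in the unit sphere $(\mathbb S^9,g_0)$ with four principal curvatures of
multiplicity two; see \cite{C} and \cite[Chapter 3]{CR}. It provides a function
$t:\mathbb S^9\to[0,\pi/4]$ with the following properties. The functions $t$ and
$\pi/4-t$ are the distances to two smooth compact submanifolds of codimension
three. Away from these, $t$ is smooth, $|\nabla t|=1$, and $\nabla^2t$ has on
$(\nabla t)^\perp$ the double eigenvalues $\cot(t+j\pi/4)$, $j=0,1,2,3$.

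\medskip
\noindent\textbf{The function $v$.} Let $t_*=\arcsin(3/5)<\pi/4$ and
\[
W=\begin{cases}5-\cos t,&0\le t\le t_*,\\
3(\cos t+\sin t),&t_*\le t\le\pi/4 .\end{cases}
\]
Both formulas give $W=21/5$ and $W'=3/5$ at $t_*$. The first is even about $0$
and the second is even about $\pi/4$. Hence $W\in C^{1,1}(\mathbb S^9)$. Define $v$
by $W^{-2}g_0=e^{2v}|dx|^2$ in stereographic coordinates. The eigenvalues of
$A[v]$ are those of the Schouten tensor of this metric, that is, of
$W\nabla^2_{g_0}W+\frac12(W^2-|\nabla W|_{g_0}^2)I$. They consist of one
eigenvalue in the direction of $\nabla t$ and the four double eigenvalues
\[
\tfrac12\big(W^2-(W')^2\big)+WW'\cot(t+j\pi/4),\qquad j=0,1,2,3 .
\]
These decrease in $j$, so they equal $\lambda_2,\lambda_4,\lambda_6,\lambda_8$
wherever the remaining eigenvalue falls. Explicitly:
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c}
 & 0<t<t_* & t_*<t<\pi/4\\ \hline
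\lambda_2 & 12 & 9\cot t\\
\lambda_4 & 12-\dfrac{5-\cos t}{\cos t+\sin t} & 9\\
\lambda_6 & 13-\dfrac{5}{\cos t} & 9\tan t\\
\lambda_8 & 12-\dfrac{5-\cos t}{\cos t-\sin t} & -9\\
\text{direction of }\nabla t & 12 & -9
\end{array}
\]
In particular $v$ is not of the form \eqref{bubble}. The first four rows are
continuous at $t_*$, with values $12$, $9$, $27/4$, $-9$. On $(0,t_*)$ we have
$\lambda_6'<0$ and
\begin{equation}\label{derivs}
\lambda_4'=\frac{5(\cos t-\sin t)-1}{(\cos t+\sin t)^2}\ge\frac52(t_*-t),\qquad
\lambda_8'=-\frac{5(\cos t+\sin t)-1}{(\cos t-\sin t)^2}\le-4 .
\end{equation}

\medskip
\noindent\textbf{The cone $\Gamma$.} For $\lambda\in\R^9$, arranged in decreasing
order, let $q=4\lambda_6+3\lambda_8$ and $\sigma=\sum_i\lambda_i$. The cone
$\Gamma=\{q>0\}$ satisfies \eqref{cone}, and $\lambda^*\notin\overline\Gamma$
because $q(\lambda^*)=-7$. Along the eigenvalues of $A[v]$, the function $q$
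decreases strictly to $0$ on $(0,t_*)$, and equals $36\tan t-27>0$ on
$(t_*,\pi/4)$. So $\lambda(A[v])\in\Gamma$ a.e., but \eqref{adm} fails near
$\{t=t_*\}$.

\medskip
\noindent\textbf{The function $f$.} For $\eps>0$, put
\[
G=\lambda_4+\eps q^3e^{\eps\sigma},\qquad H=\lambda_2+\lambda_8 .
\]
Along the eigenvalues of $A[v]$, these are Lipschitz functions of
$t\in[0,\pi/4]$, since $\sigma$ jumps only where $q=0$. For $t\ne t_*$ we have
$H'\le-4$ and
\[
G'=\lambda_4'+\eps q^2e^{\eps\sigma}(3q'+\eps q\sigma').
\]
Fix $\eps$ so small that $G'\ge0$. This is possible on $(0,t_*)$ by
\eqref{derivs}, as $q=O(t_*-t)$, and on $(t_*,\pi/4)$ because $q'\ge36$ there.
Hence there is a nondecreasing Lipschitz function $\psi:\R\to\R$ with
$\psi(H(t))=1-G(t)$ for all $t$. Define
\[
f(\lambda)=G(\lambda)+\psi(H(\lambda)),\qquad\lambda\in\Gamma .
\]
Each ordered entry of $\lambda$ is a symmetric Lipschitz function that is
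nondecreasing in every variable. So $f$ is symmetric and locally Lipschitz, and
each of its partial derivatives is at least $\eps^2q^3e^{\eps\sigma}$ a.e. in
$\Gamma$. Thus \eqref{ell} holds, and $f(\lambda(A[v]))=1$ a.e. by the choice of
$\psi$.

\end{document}
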